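\documentclass{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
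\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\title{Jordan structure placement under low rank perturbations with prescribed factors: the generic output feedback problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the similarity classes that can be reached from a generic complex triple $(A,B,C)$ by a low rank perturbation $A+BKC$ and, more generally, by a dynamic compensator of any given order. This solves the general problem of pole assignment for generic complex plants. The answer is a condition on a product of square Schubert classes in the quantum cohomology of a Grassmannian. It reduces to one linear inequality when the number of nontrivial invariant factors is at most half the number of inputs and of outputs. For real data the same condition characterizes solvability on an open set of plants, and a nearly sharp sufficient condition is given for generic real plants under static feedback.
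\end{abstract}

AMS: 15A18, 15A21, 93B55, 14N35

\section{Introduction}
\label{secintroduction}

The {\em low rank perturbation problem} asks for the invariants of $A+P$ when $A$ is given and the rank of $P$ is bounded. For similarity it was settled in \cite{Th80, Si88, Za91}: the invariant factors of $A$ and $A+P$ must interlace. Baraga\~na and Roca \cite{BaRo19} obtained the corresponding theorem for the Weierstrass structure of regular pencils. From it they deduced which eigenvalues can be placed, extending \cite{GeTr17}. Later work removed their restriction on the field \cite{BDRS20} and treated several cases of singular pencils \cite{DoSt20, DoSt23}.

In those results the perturbation may act in any direction. In control theory, where eigenvalue placement originates, it may not. There $P=BKC$, where $B$ and $C$ are fixed by the $m$ inputs and the $p$ outputs of a plant with $n$ states, and only $K$ is free. One may also add $q$ states to the controller, which gives a dynamic compensator of order $q$. If only one factor is prescribed ($C=I_n$), the attainable invariant factors are given by Rosenbrock's theorem \cite{Ro70}. If both are prescribed, we have the {\em general problem of pole assignment} of Rosenbrock and Hayton \cite{RoHa78}. They found a sufficient condition for $q=m(\mu-1)$, where $\mu$ is the observability index. For an individual real plant even the placement of eigenvalues is NP-hard \cite{Fu04}, and much of the theory deals with generic plants.

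For generic plants, the sharp results known concern the characteristic polynomial. Over $\CC$ it can be assigned if and only if $n\leq mp+q(m+p-1)$. See \cite{HeMa77, BrBy81} for $q=0$ and \cite{Ro94, RRW96} for arbitrary $q$. Over $\RR$ and for $q=0$, the inequality $n<mp$ is sufficient \cite{Wa92, RSW95}, while $n=mp$ need not be \cite{ErGa02}. These theorems do not prescribe the sizes of the Jordan blocks, which govern, for instance, the settling time of a deadbeat controller. To our knowledge, no necessary and sufficient condition was available for the invariant factors, even for generic plants and $q=0$.

Here we give such a condition over $\CC$, for all $n,m,p,q$. Let $\psi_1,\psi_2,\dots$ be the prescribed invariant factors, the largest first, and let $r=\min(m,p)$. To each entry $w$ of the Weyr characteristics of $(\psi_1,\dots,\psi_r)$ attach the Schubert class of the $w\times w$ square. Multiply these classes in the quantum cohomology ring of the Grassmannian of $p$-planes in $\CC^{m+p}$, and let $\delta$ be the lowest power of the quantum parameter that occurs. We prove that the invariant factors can be assigned to a generic plant if and only if
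$$
n+\delta\leq \deg\psi_1+\dots+\deg\psi_r .
$$
If at most $r/2$ of the $\psi_j$ are nontrivial, this is equivalent to
$$
\deg\psi_1+3\deg\psi_2+5\deg\psi_3+\cdots\leq mp+q(m+p).
$$

Some of the tools are borrowed. The use of tangent spaces and of vector bundles in pole placement goes back to Hermann and Martin \cite{HeMa77, MaHe78}. Schubert calculus entered the subject in \cite{BrBy81, RRW96}, where only the $1\times1$ square is needed. The idea of testing a product of Schubert classes on a space of homomorphisms of bundles is taken from Belkale \cite{Be08}. The main new step is Proposition \ref{propdeg}, which shows that Jordan blocks create no obstruction beyond those of the diagonalizable case.

Section \ref{secpreliminaries} collects notation and known results, and Section \ref{secproblem} states the problems. The criterion is proved in Section \ref{secmain} (Theorem \ref{mainth}) and made explicit in Section \ref{secexplicit} (Theorem \ref{thcount}). Section \ref{secreal} treats real plants (Theorem \ref{threal}), and Section \ref{secconclusions} says what remains open.

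\section{Preliminaries}
\label{secpreliminaries}

We fix positive integers $n,m,p$ and put $r=\min(m,p)$. The field is $\CC$ except in Section \ref{secreal}. A property is {\em generic} if it holds on a nonempty Zariski open set.

\medskip
A {\em structure} of degree $\ell$ is a sequence $\psi=(\psi_1,\psi_2,\dots)$ of monic polynomials in $s$ with $\psi_{j+1}\mid\psi_j$ and $\deg\psi:=\sum_j\deg\psi_j=\ell$. The number of nonconstant $\psi_j$ is denoted by $k(\psi)$. The class of $\ell\times\ell$ matrices with these invariant factors is denoted by $\cC(\psi)$. The {\em Weyr characteristic} at $\lambda\in\CC$ is
$$
w_a(\lambda,\psi)=\#\{j\;:\;(s-\lambda)^a\mid\psi_j\},\quad a\geq1 .
$$
Let $w(\psi)=(w_1,\dots,w_\nu)$ list the nonzero numbers $w_a(\lambda,\psi)$, for all $\lambda$ and $a$, with repetitions. Then
\begin{equation}\label{eqweyr}
\max_i w_i=k(\psi),\quad \sum_i w_i=\deg\psi,\quad \sum_i w_i^2=\sum_j(2j-1)\deg\psi_j .
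\end{equation}
We write $\cZ(X)$ for the space of matrices commuting with $X$. The following facts are classical.

\begin{lemma}\label{lemmaclass}
Let $X\in\cC(\psi)$ and $X'\in\cC(\psi')$.
\begin{enumerate}
\item[(a)] The space $\{Z: X'Z=ZX\}$ has dimension $\sum_{i,j}\deg\gcd(\psi_i,\psi'_j)$.
\item[(b)] If $X'$ is induced by $X$ on a quotient of two invariant subspaces, then $\psi'_j\mid\psi_j$ for all $j$.
\item[(c)] $\cC(\psi)$ is a manifold. The annihilator of its tangent space at $X$ under the trace form is $\cZ(X)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemmaversal}
If $(X,U)$ is a controllable pair, then $(P,\Phi)\mapsto P(X+U\Phi)P^{-1}$ is a submersion at $(I,0)$.
\end{lemma}

{\bf Proof.}
A matrix $Z$ annihilating the image of the derivative satisfies $ZX=XZ$ and $ZU=0$. Hence $ZX^jU=0$ for all $j$, and $Z=0$.
\hfill $\Box$

\medskip
Every vector bundle $\cE$ on $\PP^1$ is a sum of line bundles $\cO(a_j)$. It is {\em balanced} if the $a_j$ differ by at most one, and then $H^1(\cE^*\otimes\cE)=0$. We recall that $H^1(\cO(a))=0$ for $a\geq-1$, and that $\chi(\cE)=\dim H^0(\cE)-\dim H^1(\cE)=\rank\cE+\deg\cE$. A morphism of bundles that is onto at a generic point is onto on $H^1$.

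Let $F,F'\in\CC^{q\times q}$, $H\in\CC^{m\times q}$ and $G\in\CC^{q\times p}$, with $(F,H)$ observable and $(F',G)$ controllable. The pencils
$$
\begin{bmatrix}-H\\ sI-F\end{bmatrix}:\cO(-1)^q\to\cO^{m+q},\qquad
\begin{bmatrix}-G& sI-F'\end{bmatrix}:\cO^{p+q}\to\cO(1)^q
$$
have rank $q$ at every point of $\PP^1$. Let $\cQ$ be the cokernel of the first and $\cK$ the kernel of the second. By the Brunovsky form,
\begin{equation}\label{eqKQ}
\cK\cong\bigoplus_{j=1}^p\cO(-a_j),\quad \cQ\cong\bigoplus_{j=1}^m\cO(b_j),\quad a_j,b_j\geq0,\quad \sum a_j=\sum b_j=q,
\end{equation}
where the $a_j$ and $b_j$ are the controllability and observability indices. All bundles of the form (\ref{eqKQ}) arise in this way, and generic pairs give balanced ones. Notice that $\dim\Hom(\cK,\cQ)=mp+q(m+p)$. Part (b) of the next lemma is the construction of \cite{MaHe78}.

\begin{lemma}\label{lemmaHM}
(a) Every morphism $\cK\to\cQ$ is induced by a constant matrix $Y:\cO^{p+q}\to\cO^{m+q}$.

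(b) If $F'=F$, there is an exact sequence $0\to\cK\to\cO^{p+m}\to\cQ\to0$.
\end{lemma}

{\bf Proof.}
(a) The morphism lifts to $\cO^{m+q}$ because $H^1(\cK^*(-1))=0$. The lift extends to $\cO^{p+q}$ because $H^1(\cO(-1))=0$.

(b) Send $(y,x)\in\cK$ to $(y,Hx)$, and send $(y,u)$ to the class of $(-u,Gy)$. The composite is zero. On every fiber the first map is injective by observability, and the second is onto by controllability. The ranks add up to $p+m$, so the sequence is exact.
\hfill $\Box$

\medskip
Let $\Gr$ be the Grassmannian of $p$-planes in $\CC^{m+p}$. An exact sequence as in (b) is the same as a map $f:\PP^1\to\Gr$ of degree $q$. These maps form a smooth variety, whose tangent space at $f$ is $\Hom(\cK,\cQ)$.

The Schubert classes $\sigma_\pi$ of $\Gr$ are indexed by the partitions $\pi$ contained in the rectangle $(m^p)$. For $0\leq w\leq r$, let $\theta_w=\sigma_{(w^w)}$ be the class of the $w\times w$ square. Its Schubert varieties are
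$$
\Omega_w(E)=\{L\in\Gr\;:\;\dim(L\cap E)\geq w\},\quad \dim E=m .
$$
If $\dim(L\cap E)=w$, then $\Omega_w(E)$ is smooth at $L$, and its normal space is the quotient
\begin{equation}\label{eqnormal}
\Hom(L,\CC^{m+p}/L)\longrightarrow\Hom(L\cap E,\CC^{m+p}/(L+E)).
\end{equation}
The small {\em quantum cohomology ring} of $\Gr$ is a graded $\ZZ[z]$-algebra with basis $\sigma_\pi$, where $\deg\sigma_\pi=|\pi|$ and $\deg z=m+p$. Its product $*$ is given modulo $z$ by the Littlewood--Richardson rule, and in general by the rim hook rule of \cite{BCF99}.

\begin{theorem}[\mbox{\cite{Be97}}]\label{thBertram}
Let $\lambda_1,\dots,\lambda_\nu\in\PP^1$ be distinct. Let $\Omega_1,\dots,\Omega_\nu$ be generic translates of Schubert varieties of classes $\sigma_{\pi^1},\dots,\sigma_{\pi^\nu}$, with $\sum|\pi^i|=mp+d(m+p)$. The number of maps $f:\PP^1\to\Gr$ of degree $d$ with $f(\lambda_i)\in\Omega_i$ for all $i$ is the coefficient of $z^d\sigma_{(m^p)}$ in $\sigma_{\pi^1}*\dots*\sigma_{\pi^\nu}$.

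Moreover, the coefficient of $z^d\sigma_\pi$ in a class $\alpha$ equals that of $z^d\sigma_{(m^p)}$ in $\alpha*\sigma_{\pi^\vee}$, where $\pi^\vee$ is the complement of $\pi$ in $(m^p)$.
\end{theorem}

For $w=(w_1,\dots,w_\nu)$ with $0\leq w_i\leq r$ we define
$$
\delta(w)=\inf\{d\;:\;\mbox{some } z^d\sigma_\pi \mbox{ occurs in } \theta_{w_1}*\dots*\theta_{w_\nu}\}.
$$
If $k(\psi)\leq r$, we put $\delta(\psi)=\delta(w(\psi))$.

\section{Statement of the problems}
\label{secproblem}

A {\em plant} is a triple $\Sigma=(A,B,C)\in\CC^{n\times n}\times\CC^{n\times m}\times\CC^{p\times n}$. A {\em compensator of order} $q\geq0$ is a matrix $\Gamma=\left[\begin{smallmatrix}K&H\\G&F\end{smallmatrix}\right]\in\CC^{(m+q)\times(p+q)}$. It is {\em minimal} if $(F,G)$ is controllable and $(F,H)$ is observable, and minimal plants are defined in the same way. The {\em closed loop matrix} is
$$
X(\Sigma,\Gamma)=\begin{bmatrix}A+BKC&BH\\GC&F\end{bmatrix}
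=\begin{bmatrix}A&0\\0&0\end{bmatrix}+\hat B\,\Gamma\,\hat C,
$$
where $\hat B=\diag(B,I_q)$ and $\hat C=\diag(C,I_q)$.

\begin{problem}[Structure placement by output feedback]\label{problem}
Given a structure $\psi$ of degree $n+q$, decide whether a generic plant $\Sigma$ admits a compensator $\Gamma$ of order $q$ with $X(\Sigma,\Gamma)\in\cC(\psi)$.
\end{problem}

\begin{problem}[Real structure placement]\label{prreal}
Decide the same question when $\psi$, $\Sigma$ and $\Gamma$ are required to be real.
\end{problem}

Let $\cA(\psi)$ be the set of complex plants that admit such a compensator, and $\cA_0(\psi)$ the set of those that admit a minimal one. Both sets are constructible. So each of them either contains a nonempty Zariski open set or lies in a proper algebraic subset. We call $\psi$ {\em assignable} if $\cA(\psi)$ is dense.

It is convenient to fix the closed loop matrix and let the other data vary. A {\em frame of order $q$} for $X\in\CC^{\ell\times\ell}$ consists of an observable pair $(F,H)$ and a controllable pair $(F',G)$, of the sizes in Section \ref{secpreliminaries}, and of matrices
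$$
U=\begin{bmatrix}U_1&U_2\end{bmatrix}\in\CC^{\ell\times(m+q)},\qquad V=\begin{bmatrix}V_1\\V_2\end{bmatrix}\in\CC^{(p+q)\times\ell}
$$
such that
\begin{equation}\label{eqframe}
XU_2=U_1H+U_2F,\qquad V_2X=GV_1+F'V_2 .
\end{equation}
The frame is {\em separating} if $Z\mapsto VZU$ is injective on $\cZ(X)$. The existence of a separating frame depends only on the similarity class of $X$. If $\Gamma$ is minimal, then $U=\hat B$, $V=\hat C$, $F'=F$ define a frame for $X(\Sigma,\Gamma)$, which we call {\em standard}. By Lemma \ref{lemmaclass}(c), the standard frame is separating if and only if the map $X(\Sigma,\cdot)$ is transversal at $\Gamma$ to the similarity class of $X(\Sigma,\Gamma)$.

\begin{lemma}\label{lemmairr}
For $(F,H)$ observable and any $X\in\CC^{\ell\times\ell}$, the solutions $U$ of (\ref{eqframe}) form a space $\cU(X;F,H)$ of dimension $m\ell$. For $(F',G)$ controllable, the solutions $V$ form a space of dimension $p\ell$. Hence the frames of order $q$ for $X$ form an irreducible variety.
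\end{lemma}

{\bf Proof.}
If $Y$ annihilates the image of $U\mapsto XU_2-U_1H-U_2F$, then $HY=0$ and $YX=FY$. Observability gives $Y=0$. So the map is onto $\CC^{\ell\times q}$, and its kernel has dimension $m\ell$. The claim for $V$ follows by transposition. Thus the frames form a vector bundle over a Zariski open subset of an affine space.
\hfill $\Box$

\medskip
The next lemma shows that nothing is lost in passing from closed loops to frames.

\begin{lemma}\label{lemmanormal}
Let $X\in\cC(\psi)$, with $\deg\psi>q$ and $k(\psi)\leq r$.
\begin{enumerate}
\item[(a)] For a generic frame of order $q$, the pair $(X,U)$ is controllable and $V_2U_2$ is invertible.
\item[(b)] If $X$ has a separating frame of order $q$, then $X$ is similar to some $X(\Sigma,\Gamma)$, with $\Gamma$ minimal of order $q$, whose standard frame is separating.
\end{enumerate}
\end{lemma}

{\bf Proof.}
(a) By Lemma \ref{lemmairr}, one example is enough. Let $X$ be multiplication by $s$ on $\bigoplus_{j\leq k(\psi)}\CC[s]/(\psi_j)$. Choose $0\leq q_j\leq\deg\psi_j$ with $\sum q_j=q$. On the $j$th summand choose a functional $\mu_j$ such that, if $q_j>0$, then $\mu_j(s^a)=0$ for $a<q_j-1$ and $\mu_j(s^{q_j-1})=1$. In that summand take $1,s,\dots,s^{q_j-1}$ as columns of $U_2$, and $s^{q_j}$ as the $j$th column of $U_1$. Take the functionals $g\mapsto\mu_j(s^ag)$ with $a<q_j$ as rows of $V_2$, and the one with $a=q_j$ as the $j$th row of $V_1$. The remaining columns of $U_1$ and rows of $V_1$ are zero.

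Then (\ref{eqframe}) holds with pairs in Brunovsky form, and $(X,U)$ is controllable. The matrix $V_2U_2$ is block diagonal. Its blocks are antitriangular with ones on the antidiagonal, so it is invertible.

(b) Separation is a Zariski open condition, so some separating frame has $V_2U_2$ invertible. The substitutions
$$
\begin{array}{l}
(V_2,F',G)\to(TV_2,\,TF'T^{-1},\,TG),\\
(U_1,F)\to(U_1-U_2S,\,F+SH),\\
(V_1,F')\to(V_1-S'V_2,\,F'+GS')
\end{array}
$$
take separating frames to separating frames. Using them in this order we get $V_2U_2=I_q$, $V_2U_1=0$ and $V_1U_2=0$. Take a basis of $\ker V_2$ followed by the columns of $U_2$. In this basis $U=\diag(B,I_q)$ and $V=\diag(C,I_q)$ for some $B$ and $C$. Now (\ref{eqframe}) says that $F'=F$ and $X=\left[\begin{smallmatrix}A&BH\\GC&F\end{smallmatrix}\right]$ for some $A$. We take $K=0$.
\hfill $\Box$

\section{Structure placement by output feedback}\label{secmain}

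This section solves Problem \ref{problem}.

\subsection{Necessary conditions}\label{subsecnec}

We begin with diagonal matrices.

\begin{lemma}\label{lemmadiag}
Let $\lambda_1,\dots,\lambda_\nu\in\CC$ be distinct, and let $w=(w_1,\dots,w_\nu)$ be nonnegative integers with $\sum w_i>q$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X=\diag(\lambda_1I_{w_1},\dots,\lambda_\nu I_{w_\nu})$ has a separating frame of order $q$.
\item[(ii)] There are bundles $\cK,\cQ$ as in (\ref{eqKQ}) and linear maps $v_i:\CC^{w_i}\to\cK_{\lambda_i}$, $u_i:\cQ_{\lambda_i}\to\CC^{w_i}$ on their fibers, such that the map
\begin{equation}\label{eqev}
\Hom(\cK,\cQ)\to\bigoplus_i\CC^{w_i\times w_i},\qquad \varphi\mapsto(u_i\,\varphi(\lambda_i)\,v_i)_i,
\end{equation}
is onto.
\item[(iii)] $w_i\leq r$ for all $i$, and $\delta(w)\leq q$.
\end{enumerate}
\end{lemma}

{\bf Proof.}
(i)$\Leftrightarrow$(ii). Split $U$ into row blocks $U^{(i)}$ and $V$ into column blocks $V^{(i)}$, according to the eigenvalues. Equations (\ref{eqframe}) say that $U^{(i)}$ factors through a map $u_i$ on $\cQ_{\lambda_i}$, and that $V^{(i)}$ is a map $v_i$ into $\cK_{\lambda_i}$. The elements of $\cZ(X)$ are the matrices $Z=\diag(Z_1,\dots,Z_\nu)$, and $VZU=\sum V^{(i)}Z_iU^{(i)}$. This map is injective if and only if its transpose $Y\mapsto(U^{(i)}YV^{(i)})_i$ is onto. By Lemma \ref{lemmaHM}(a), the transpose has the same image as (\ref{eqev}).

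(i)$\Rightarrow$(iii). If (\ref{eqev}) is onto, each $v_i$ is injective and each $u_i$ is onto, so $w_i\leq r$. By Lemma \ref{lemmanormal}(b) we may assume that $F'=F$. Then Lemma \ref{lemmaHM}(b) gives a map $f:\PP^1\to\Gr$ of degree $q$ with $\cK_\lambda=f(\lambda)$ and $\cQ_\lambda=\CC^{m+p}/f(\lambda)$.

If $\varphi\neq0$ is in the kernel of (\ref{eqev}), add a new point $\lambda$ with multiplicity $1$ and maps $u,v$ such that $u\varphi(\lambda)v\neq0$. The map stays onto and its kernel loses one dimension. After some number $e$ of such steps it is bijective. At each of the $\nu+e$ points choose an $m$-plane $E_i$ with
$$
E_i\cap f(\lambda_i)=\operatorname{im}v_i,\qquad (E_i+f(\lambda_i))/f(\lambda_i)=\ker u_i .
$$
By (\ref{eqnormal}), $f$ is a transversal solution of the conditions $f(\lambda_i)\in\Omega_{w_i}(E_i)$. By the implicit function theorem these conditions have a solution for all nearby $E_i$, and hence for generic $E_i$. By Theorem \ref{thBertram}, $z^q\sigma_{(m^p)}$ occurs in $\theta_{w_1}*\dots*\theta_{w_\nu}*\theta_1^{*e}$. Therefore $\delta(w)\leq q$.

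(iii)$\Rightarrow$(ii). Let $z^d\sigma_\pi$ occur in the product, with $d\leq q$. Add one more point, with the class $\sigma_{\pi^\vee}$. For generic Schubert varieties, Theorem \ref{thBertram} gives a solution $f$ of degree $d$. By Kleiman's transversality theorem \cite{Kl74}, applied to the evaluation map into $\Gr^{\nu+1}$, each $f(\lambda_i)$ lies in the open Schubert cell and the solution is transversal. By (\ref{eqnormal}), this gives (ii) with $d$ in place of $q$. Now twist one summand of $\cK$ by the divisor $-(q-d)\infty$, and one summand of $\cQ$ by $(q-d)\infty$. This enlarges $\Hom(\cK,\cQ)$ and does not change the fibers at the $\lambda_i$.
\hfill $\Box$

\begin{lemma}\label{lemmamono}
Assume that $\delta(w)\leq q<\sum w_i$ and $0\leq w_1<r$. Then
$\delta(w_1+1,w_2,\dots,w_\nu)\leq q+1$.
\end{lemma}

{\bf Proof.}
Take data as in Lemma \ref{lemmadiag}(ii). Let $\cH\subseteq\cK^*\otimes\cQ$ be the sheaf of local morphisms with $u_i\varphi(\lambda_i)v_i=0$ for all $i$. Since $H^1(\cK^*\otimes\cQ)=0$, and the $u_i,v_i$ have full rank, the surjectivity of (\ref{eqev}) is equivalent to $H^1(\cH)=0$.

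Near $\lambda_1$ choose bases of $\cK$ and $\cQ^*$ whose first $w_1$ elements give the columns of $v_1$ and the rows of $u_1$. Multiply the next element of each basis by $s-\lambda_1$. This defines subsheaves $\cK^+\subset\cK$ and $(\cQ^+)^*\subset\cQ^*$, and $\cK^+,\cQ^+$ satisfy (\ref{eqKQ}) with $q+1$. Define $v_1^+$ and $u_1^+$ by the first $w_1+1$ elements of the new bases, and keep the other $u_i,v_i$. The new row and column of the matrix of any $\varphi\in\cH$ vanish at $\lambda_1$. So $\cH\subseteq\cH^+$, and the two sheaves have the same rank. Hence $H^1(\cH^+)=0$, and Lemma \ref{lemmadiag} applies.
\hfill $\Box$

\medskip
We now deform an arbitrary structure $\psi$ to a diagonalizable one. For a monic polynomial $g=\prod_\lambda(s-\lambda)^{e_\lambda}$ put
$$
g^{(t)}=\prod_\lambda\prod_{a=1}^{e_\lambda}(s-\lambda-at).
$$
Let $X_t(\psi)$ be the direct sum of the companion matrices of the $\psi_j^{(t)}$. Let $\cT$ consist of $0$ and of those $t$ for which $\psi_1^{(t)}$ has simple roots. Its complement in $\CC$ is finite. We have $X_0(\psi)\in\cC(\psi)$. For $0\neq t\in\cT$, the matrix $X_t(\psi)$ is diagonalizable, and its eigenvalue $\lambda+at$ has multiplicity $w_a(\lambda,\psi)$.

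If $g$ and $h$ divide $\psi_1$ and $t\in\cT$, then $\gcd(g^{(t)},h^{(t)})=\gcd(g,h)^{(t)}$. Lemma \ref{lemmaclass}(a) then gives the following.

\begin{lemma}\label{lemmaconst}
If $\psi'_j\mid\psi_j$ for all $j$, the spaces of matrices intertwining $X_t(\psi)$ and $X_t(\psi')$, in either direction, have constant dimension for $t\in\cT$. Hence they form vector bundles over $\cT$.
\end{lemma}

Let $\cP$ be the variety of pairs formed by $t\in\cT$ and a frame of order $q$ for $X_t(\psi)$. By Lemma \ref{lemmairr}, it is a vector bundle over the product of $\cT$ and the set of admissible $(F,H,F',G)$. So $\cP$ is irreducible, and its fiber $\cP_0$ over $t=0$ is an irreducible hypersurface. By Lemma \ref{lemmaconst} with $\psi'=\psi$, the frames that are not separating form a Zariski closed set $\cB\subseteq\cP$.

\begin{proposition}\label{propnec}
Let $\deg\psi=n+q$. If $\cA_0(\psi)$ is dense, then $k(\psi)\leq r$ and $\delta(\psi)\leq q$.
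\end{proposition}

{\bf Proof.}
We first check that the map $(\Sigma,\Gamma)\mapsto X(\Sigma,\Gamma)$, defined on minimal plants and minimal compensators, is transversal to $\cC(\psi)$. Let $Z=[Z_{ij}]\in\cZ(X(\Sigma,\Gamma))$ annihilate the image of the derivative. Varying $A$ gives $Z_{11}=0$. Varying $\Gamma$ gives $Z_{22}=0$, $CZ_{12}=0$ and $Z_{21}B=0$. The off-diagonal blocks of $ZX=XZ$ then read $Z_{12}F=AZ_{12}$ and $Z_{21}A=FZ_{21}$. As the plant is observable and controllable, $Z_{12}=0$ and $Z_{21}=0$.

By the parametric transversality theorem, for almost every $\Sigma$ the map $X(\Sigma,\cdot)$ on minimal compensators is transversal to $\cC(\psi)$. Some such $\Sigma$ lies in $\cA_0(\psi)$, and it yields a separating standard frame. Thus $\cB\neq\cP$. Since $\cP$ is irreducible, $X_t(\psi)$ has a separating frame for some $0\neq t\in\cT$. The result follows from Lemma \ref{lemmadiag}.
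\hfill $\Box$

\subsection{Sufficiency of the conditions}\label{subsecsuf}

Separation is an open condition, so it might be lost when eigenvalues collide. We show that it is not, by deforming every obstruction at $t=0$ to an obstruction at $t\neq0$.

\begin{proposition}\label{propdeg}
Let $\deg\psi=n+q$ and $k(\psi)\leq r$. If $X_t(\psi)$ has a separating frame of order $q$ for some $t\in\cT$, then so does $X_0(\psi)$.
\end{proposition}

{\bf Proof.}
Write $X_t=X_t(\psi)$ and $\ell=n+q$. Suppose that $\cP_0\subseteq\cB\neq\cP$. Then $\cP_0$ is an irreducible component of $\cB$, so $\cB$ coincides with $\cP_0$ near a generic point of $\cP_0$. Fix such a point $(F,H,F',G,U,V)$. By Lemma \ref{lemmanormal}(a), we may assume that $(X_0,U)$ is controllable. We will construct points of $\cB$ with $t\neq0$ that converge to it, which is a contradiction.

Let $0\neq Z\in\cZ(X_0)$ satisfy $VZU=0$. Let $\psi'$ be the structure of the restriction of $X_0$ to the image of $Z$. Then $\psi'_j\mid\psi_j$ for all $j$. Put $X'_t=X_t(\psi')$ and $\ell'=\rank Z$. We can factor $Z=Z''Z'$, with $Z'$ onto $\CC^{\ell'}$ and $Z''$ injective, so that $Z'X_0=X'_0Z'$ and $X_0Z''=Z''X'_0$. By Lemma \ref{lemmaconst}, the two factors extend to matrices $Z'_t$ and $Z''_t$, continuous in $t$ and of rank $\ell'$ for small $t$, with
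$$
Z'_tX_t=X'_tZ'_t,\qquad X_tZ''_t=Z''_tX'_t .
$$

Let $U'=Z'U$ and $V'=VZ''$. They satisfy (\ref{eqframe}) for $X'_0$, and $V'U'=0$. The pair $(X'_0,U')$ is controllable, being a quotient of $(X_0,U)$. By Lemma \ref{lemmaversal} there are continuous $P_t$ and $\Phi_t$, with $P_0=I$ and $\Phi_0=0$, such that
$$
X'_t=P_t(X'_0+U'\Phi_t)P_t^{-1}.
$$
Define
$$
\begin{bmatrix}H_t\\F_t\end{bmatrix}=\begin{bmatrix}H\\F\end{bmatrix}+\Phi_tU'_2 .
$$
This pair is observable for small $t$. Since $V'_2U'=0$, we have
$$
(X'_0+U'\Phi_t)U'_2=U'_1H_t+U'_2F_t,\qquad V'_2(X'_0+U'\Phi_t)=GV'_1+F'V'_2 .
$$
Therefore $(F_t,H_t,F',G,P_tU',V'P_t^{-1})$ is a frame for $X'_t$.

It remains to lift this frame to $X_t$. Left multiplication by $Z'_t$ maps $\cU(X_t;F_t,H_t)$ to $\cU(X'_t;F_t,H_t)$. Its kernel is the corresponding space for the restriction of $X_t$ to $\ker Z'_t$. By Lemma \ref{lemmairr} the three spaces have dimensions $m\ell$, $m\ell'$ and $m(\ell-\ell')$. So we have a surjection of vector bundles over a neighborhood of $t=0$. Hence there is a continuous family $U^t\in\cU(X_t;F_t,H_t)$ with $U^0=U$ and $Z'_tU^t=P_tU'$. By transposition, there is a continuous family $V^t$ of solutions of the second equation in (\ref{eqframe}) for $X_t$, with $V^0=V$ and $V^tZ''_t=V'P_t^{-1}$.

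The matrix $Z''_tZ'_t$ is nonzero and commutes with $X_t$. Moreover,
$$
V^tZ''_tZ'_tU^t=V'U'=0 .
$$
So the frame $(F_t,H_t,F',G,U^t,V^t)$ lies in $\cB$ for all small $t$, as required.
\hfill $\Box$

\begin{corollary}\label{corsuf}
Let $\deg\psi=n+q$. If $k(\psi)\leq r$ and $\delta(\psi)\leq q$, then $\cA_0(\psi)$ is dense.
\end{corollary}

{\bf Proof.}
By Lemma \ref{lemmadiag} and Proposition \ref{propdeg}, $X_0(\psi)$ has a separating frame. Lemma \ref{lemmanormal}(b) gives a plant $\Sigma$ and a minimal $\Gamma$ such that $X(\Sigma,\cdot)$ meets $\cC(\psi)$ transversally at $\Gamma$. By the implicit function theorem, $\cA_0(\psi)$ contains a Euclidean neighborhood of $\Sigma$. Being constructible, it is dense.
\hfill $\Box$

\medskip
We can now prove the main result, in which the compensator need not be minimal.

\begin{theorem}\label{mainth}
Let $\psi$ be a structure of degree $n+q$, and let $\bar\psi=(\psi_1,\dots,\psi_r,1,\dots)$, where $r=\min(m,p)$. A generic complex plant admits a compensator of order $q$ whose closed loop matrix has invariant factors $\psi$ if and only if
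\begin{equation}\label{eqmain}
n+\delta(\bar\psi)\leq\deg\psi_1+\dots+\deg\psi_r .
\end{equation}
If (\ref{eqmain}) fails, a generic plant admits no such compensator. If $k(\psi)\leq r$, condition (\ref{eqmain}) reads $\delta(\psi)\leq q$, and the compensator can then be taken minimal.
\end{theorem}

{\bf Proof.}
Assume (\ref{eqmain}). By Corollary \ref{corsuf}, a generic plant has a minimal compensator of order $\deg\bar\psi-n$ that assigns $\bar\psi$. Add to it decoupled states with invariant factors $\psi_{r+1},\psi_{r+2},\dots$. The new closed loop matrix lies in $\cC(\psi)$.

Conversely, let $X(\Sigma,\Gamma)\in\cC(\psi)$. Let $\mathcal R$ be the reachable subspace of $(F,G)$ and $\mathcal N$ the unobservable subspace of $(F,H)$. The subspaces $\CC^n\oplus\mathcal R$ and $0\oplus(\mathcal R\cap\mathcal N)$ are invariant under $X(\Sigma,\Gamma)$. The matrix induced on their quotient is $X(\Sigma,\Gamma')$ with $\Gamma'$ minimal. By Lemma \ref{lemmaclass}(b), $\cA(\psi)$ is covered by the finitely many sets $\cA_0(\psi')$ with $\psi'_j\mid\psi_j$ for all $j$.

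If $\cA(\psi)$ is dense, so is one of these sets. For that $\psi'$, Proposition \ref{propnec} gives $k(\psi')\leq r$ and $\delta(\psi')\leq\deg\psi'-n$. Hence $w_a(\lambda,\psi')\leq w_a(\lambda,\bar\psi)\leq r$ for all $a$ and $\lambda$. Applying Lemma \ref{lemmamono} a total of $\deg\bar\psi-\deg\psi'$ times, we get $\delta(\bar\psi)\leq\deg\bar\psi-n$.
\hfill $\Box$

\medskip
For $q=0$ only the classical product is involved, and the matrix $A$ can often be fixed.

\begin{corollary}\label{corstatic}
Let $\deg\psi=n$ and $w(\psi)=(w_1,\dots,w_\nu)$. For generic $(A,B,C)$ there is $K$ with $A+BKC\in\cC(\psi)$ if and only if the product of Schur functions
$$
s_{(w_1^{w_1})}\cdots s_{(w_\nu^{w_\nu})}
$$
contains some $s_\pi$ with $\pi\subseteq(m^p)$. The same criterion holds for a fixed $A$ and generic $(B,C)$, provided that the structure of $A$ satisfies it. This is the case if $A$ is nonderogatory and $n\leq mp$.
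\end{corollary}

{\bf Proof.}
For $q=0$, (\ref{eqmain}) means that $k(\psi)\leq r$ and $\delta(\psi)=0$, which is the stated condition. If the structure of $A$ is assignable, the map
$$
(P,K,B,C)\mapsto(P(A+BKC)P^{-1},PB,CP^{-1})
$$
is dominant. So $\cA(\psi)$ is dense if and only if its preimage is dense, and the preimage is defined by the condition $(A,B,C)\in\cA(\psi)$. Finally, $s_{(1)}^n$ contains every $s_\pi$ with $|\pi|=n$.
\hfill $\Box$

\begin{example}\label{exfail}
Let $m=p=3$, $n=4$, $q=0$ and $\psi=(s^2,s^2,1,\dots)$. The class $\cC(\psi)$ has codimension $8$, and $K$ has $9$ entries. However, no partition in $s_{(2,2)}^2$ fits in the $3\times3$ square, so $\psi$ is not assignable. This can be checked directly. If $y^TB=0$ and $Cx=0$ with $x,y\neq0$, then $y^T(A+BKC)^2x=y^TA^2x$, which is generically nonzero.
\end{example}

\begin{remark}
Let $m\leq p$, $k(\psi)=m$ and $\psi_1=\dots=\psi_m$. Then all $w_i$ equal $m$, and (\ref{eqev}) splits over the summands $\cO(b_j)$ of $\cQ$. Its surjectivity forces $p(b_j+1)+q\geq n+q$ for every $j$, so $q\geq m(\lceil n/p\rceil-1)$. Thus the order used in \cite{RoHa78} cannot be lowered for these structures.
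\end{remark}

\section{Explicit conditions and deadbeat control}
\label{secexplicit}

By (\ref{eqweyr}) and the grading of the quantum ring, $\delta(\psi)\leq q$ implies
\begin{equation}\label{eqcount}
\sum_j(2j-1)\deg\psi_j\leq mp+q(m+p).
\end{equation}
Example \ref{exfail} shows that the converse can fail when $2k(\psi)=r+1$. Below that threshold it holds.

\begin{theorem}\label{thcount}
Let $\deg\psi=n+q$ and $2k(\psi)\leq\min(m,p)$. Then $\psi$ is assignable if and only if (\ref{eqcount}) holds.
\end{theorem}

{\bf Proof.}
The necessity was just noted. For the sufficiency we verify condition (ii) of Lemma \ref{lemmadiag} for $w=w(\psi)$. Transposing $\varphi$ exchanges $m$ and $p$, so we may assume that $m\leq p$. Put $\Delta=mp+q(m+p)$. After adding points with $w_i=1$, we may assume that $\sum w_i^2=\Delta$, and still $2w_i\leq m$. Take $\cK$ and $\cQ$ balanced. It is enough to show that (\ref{eqev}) is injective for generic $(u_i,v_i)_i$.

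Fix $1\leq\rho\leq m$ and $0\leq\rho_i\leq\rho$, and put $d_i=\rho-\rho_i$ and $x=\rho/m$. Let $\mathcal S$ be the set of $\varphi\in\Hom(\cK,\cQ)$ of normal rank $\rho$ with $\rank\varphi(\lambda_i)=\rho_i$ for all $i$. We compare $\dim\mathcal S$ with the number of conditions that an element of $\mathcal S$ imposes on $(u_i,v_i)_i$.

The image of $\varphi\in\mathcal S$ lies in a unique subbundle $\cI\subseteq\cQ$ of rank $\rho$. Its degree $e$ takes finitely many values. As $\cI^*\otimes(\cQ/\cI)$ is a quotient of $\cQ^*\otimes\cQ$, its $H^1$ vanishes. So the tangent space to the variety of such subbundles has dimension
$$
h=\dim\Hom(\cI,\cQ/\cI)=\rho(m-\rho)+\rho q-me\geq0 .
$$
Given $\cI$, the images of the $\varphi(\lambda_i)$ depend on at most $\sum\rho_id_i$ parameters. The local sections of $\cI$ with values in these images form a bundle $\cI'$ of degree $e-\sum d_i$, and $\varphi\in\Hom(\cK,\cI')$. Since $\varphi:\cK\to\cI'$ is generically onto and $\cK$ is balanced, $H^1(\cK^*\otimes\cI')=0$. Therefore
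$$
\dim\Hom(\cK,\cI')=p\rho+\rho q+p\Big(e-\sum d_i\Big).
$$
Add the three contributions and use $h\leq (p/m)h$. The terms in $e$ cancel, and we obtain
\begin{equation}\label{eqdimS}
\begin{array}{rl}
\dim\mathcal S&\leq mp\,x(2-x)+q(m+p)x-\sum d_i(p-\rho_i)\\[2pt]
&\leq\Delta\,x(2-x)-\sum d_i(m-\rho_i).
\end{array}
\end{equation}

Now fix $\varphi\in\mathcal S$. The pairs $(u_i,v_i)$ with $\rank(\varphi(\lambda_i)v_i)=j$ and $u_i\varphi(\lambda_i)v_i=0$ form a set of codimension $(\rho_i-j)(w_i-j)+jw_i$. Minimizing over $0\leq j\leq w_i$ and using $2w_i\leq m$, we find that this is at least
$$
w_i^2-\max\Big(0,w_i-\frac{\rho_i}2\Big)^2\geq w_i^2\Big(1-\Big(1-\frac{\rho_i}{m}\Big)^2\Big).
$$
The sum of these bounds over $i$ is
$$
\Delta\,x(2-x)-\sum\frac{w_i^2}{m^2}\,d_i\big(2(m-\rho_i)-d_i\big)\geq\Delta\,x(2-x)-\frac12\sum d_i(m-\rho_i),
$$
which is at least $\dim\mathcal S$ by (\ref{eqdimS}).

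Consider the set of $(\varphi,(u_i,v_i)_i)$ with $\varphi\in\mathcal S$ in the kernel of (\ref{eqev}). We have shown that its dimension is at most that of the space of all $(u_i,v_i)_i$. The nonempty fibers of its projection to that space have positive dimension, because $\varphi$ can be scaled. So the projection is not dominant. There are finitely many sets $\mathcal S$, and the result follows.
\hfill $\Box$

\medskip
As an application we obtain the shortest settling time that a complex static deadbeat controller can achieve.

\begin{corollary}\label{cordeadbeat}
Let $n\geq3\max(m,p)$ and $\tau\geq1$, and write $n=\tau a+b$ with $0\leq b<\tau$. For a generic complex plant there is $K$ with $(A+BKC)^\tau=0$ if and only if
$$
\tau a^2+b(2a+1)\leq mp .
$$
When $\tau$ divides $n$, this says that $\tau\geq n^2/(mp)$.
\end{corollary}

{\bf Proof.}
There are finitely many nilpotent structures, so one with at most $\tau$ Weyr numbers must be assignable. Among these structures, $\sum w_i^2$ is least when $b$ of the $w_i$ equal $a+1$ and $\tau-b$ equal $a$. This gives the necessity.

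Conversely, the inequality implies $n\leq mp$, so $r\geq3$. It also implies $n^2/\tau\leq mp$, so $n/\tau\leq r/3$. For the minimizing structure we get $k(\psi)=\lceil n/\tau\rceil\leq\lceil r/3\rceil\leq r/2$, and Theorem \ref{thcount} applies.
\hfill $\Box$

\section{Structure placement for real plants}
\label{secreal}

We turn to Problem \ref{prreal}. The complex criterion already decides whether it is solvable with positive probability.

\begin{corollary}\label{correal}
Let $\psi$ be a real structure of degree $n+q$. The real plants to which $\psi$ can be assigned by a real compensator of order $q$ form a set with nonempty interior if (\ref{eqmain}) holds, and a set of measure zero otherwise.
\end{corollary}

{\bf Proof.}
The second claim follows from Theorem \ref{mainth}. For the first, take a real $X\in\cC(\bar\psi)$. The vector bundle of Lemma \ref{lemmairr} is defined over $\RR$, so real frames are Zariski dense among all frames. Hence some real frame of order $\deg\bar\psi-n$ is separating and has $V_2U_2$ invertible. The normalization in Lemma \ref{lemmanormal}(b), the implicit function theorem and the addition of decoupled states all work over $\RR$.
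\hfill $\Box$

\medskip
The set in Corollary \ref{correal} need not be dense \cite{ErGa02}. The next theorem gives a range in which it is, with one open set of plants serving for all $\psi$. For $k=1$ the scaling argument in the proof is that of \cite{Wa92, RSW95}.

\begin{theorem}\label{threal}
Let $1\leq k\leq r$ and $k(n+r)\leq mp$. A generic real plant has the following property: for every real structure $\psi$ of degree $n$ with $k(\psi)\leq k$, there is a real $K$ such that $A+BKC\in\cC(\psi)$.
\end{theorem}

{\bf Proof.}
After transposition we may assume that $m=r$. Let $\kappa_1\leq\dots\leq\kappa_m\leq\kappa_1+1$ be integers with sum $n$. Then
\begin{equation}\label{eqc}
c:=\sum_{j\leq k}(\kappa_j+1)\leq\frac{k(n+m)}m\leq p .
\end{equation}
Put $\cI=\bigoplus_{j\leq k}\cO(-\kappa_j)$ and $\cE=\bigoplus_{j>k}\cO(-\kappa_j)$.

A generic plant is controllable with indices $\kappa_j$. We recall some facts about the controller form \cite[Chs. 6, 7]{Ka80}. The kernel of $\begin{bmatrix}sI-A&-B\end{bmatrix}$ has a minimal basis $\left[\begin{smallmatrix}S(s)\\D(s)\end{smallmatrix}\right]$. Here $D(s)$ is column reduced with column degrees $\kappa_j$, and $N(s)=CS(s)$ has smaller column degrees. Every pair $(D,N)$ with these properties comes from such a plant. The nonconstant invariant factors of $A+BKC$ are those of $D(s)-KN(s)$. We write $\left[\begin{smallmatrix}D\\N\end{smallmatrix}\right]=\begin{bmatrix}W_1&W_2\end{bmatrix}$, where $W_1$ has $k$ columns.

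\smallskip
{\em Step 1.} For a generic real plant, we can choose a real minimal basis and $K_0\in\RR^{m\times(m+p)}$ so that:
\begin{enumerate}
\item[(a)] the $c$ coefficient vectors of the columns of $W_1$ are linearly independent;
\item[(b)] $K_0W_1=0$, and the cokernel $\cJ$ of $R=K_0W_2:\cE\to\cO^m$ is a balanced bundle of rank $k$.
\end{enumerate}
Indeed, the minimal bases satisfying (a) form a Zariski open subset of a vector bundle over the plants with indices $\kappa_j$. The matrices $K_0$ satisfying (b) form an open subset of a vector bundle over that set. Bundle projections are open, and real points are Zariski dense in each real fiber. So one example is enough.

If $k<m$, Lemma \ref{lemmaHM}(b), applied to a generic triple with $m-k$ inputs and $k$ outputs, gives $R:\cE\to\cO^m$ whose cokernel is a balanced bundle. If $k=m$, then $R$ is empty and $\cJ=\cO^m$. Let the coefficient vectors of $W_1$ be $c$ of the first $p$ unit vectors, which is possible by (\ref{eqc}). Put $W_2=\left[\begin{smallmatrix}0\\R\end{smallmatrix}\right]$ and $K_0=\begin{bmatrix}0&I_m\end{bmatrix}$. The leading column coefficients of $\begin{bmatrix}W_1&W_2\end{bmatrix}$ are independent. After a change of basis of $\RR^{m+p}$ they form the matrix $\left[\begin{smallmatrix}I_m\\0\end{smallmatrix}\right]$, and we have the required example.

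From now on we fix such a plant, with its data, and a structure $\psi$ as in the statement.

\smallskip
{\em Step 2.} There are a real $X\in\cC(\psi)$ and a real exact sequence
\begin{equation}\label{eqIJM}
0\to\cI\to\cJ\to M\to0,
\end{equation}
where $M$ is $\RR^n$ with $s$ acting as $X$.

The degrees of $\psi_1,\dots,\psi_k$ majorize the partition of $n$ into $k$ nearly equal parts. So by Rosenbrock's theorem \cite{Ro70} there is a real controllable pair with these parts as indices and with state matrix $X\in\cC(\psi)$. Order its input vectors $g_1,\dots,g_k$ so that the first $n$ terms of
$$
g_1,\dots,g_k,\;Xg_1,\dots,Xg_k,\;X^2g_1,\dots
$$
form a basis. Write $\cJ=\bigoplus\cO(c_j)$ with $c_1\geq\dots\geq c_k\geq c_1-1$. On the affine line, send the generator of the $j$th summand to $g_j$, and let $\cJ'$ be the kernel of this surjection $\cJ\to M$. For each integer $e$, the monomial basis of $H^0(\cJ(e))$ goes to an initial segment of the sequence above. Hence $\dim H^0(\cJ'(e))=\max(0,\chi(\cJ'(e)))$ for all $e$, and $\cJ'$ is balanced. It has the rank and degree of $\cI$, so $\cJ'\cong\cI$.

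\smallskip
{\em Step 3.} The real space $\Hom(\cI,\cO^m)$ consists of the $m\times k$ polynomial matrices $Y$ with column degrees at most $\kappa_1,\dots,\kappa_k$. The maps
\begin{equation}\label{eqchain}
\Hom(\cI,\cO^m)\to\Hom(\cI,\cJ)\to\Hom(\cI,M)\to\Ext^1(M,M)
\end{equation}
are onto, because $H^1(\cI^*\otimes\cE)$, $H^1(\cI^*\otimes\cI)$ and $\Ext^1(\cJ,M)$ vanish. Let $Y_0$ lift the inclusion in (\ref{eqIJM}). The cokernel of $\begin{bmatrix}Y_0&R\end{bmatrix}$ is $M$, which has no support at infinity. So this matrix is column reduced with column degrees $\kappa_j$.

By (a) there is a constant matrix $K_Y$, depending linearly on $Y$, with $K_YW_1=Y$. Put
$$
\Pi(\varepsilon,Y)=\begin{bmatrix}Y&R+\varepsilon K_YW_2\end{bmatrix}.
$$
Near $(0,Y_0)$ this matrix is column reduced with column degrees $\kappa_j$. So multiplication by $s$ on its cokernel is given by an $n\times n$ matrix $X(\varepsilon,Y)$, which we may take smooth, with $X(0,Y_0)=X$. The normal space to $\cC(\psi)$ at $X$ is $\Ext^1(M,M)$. Under this identification, the derivative of $X(0,Y)$ at $Y_0$ is the composite (\ref{eqchain}), up to sign. It is onto, so the implicit function theorem gives real $\varepsilon\neq0$ and $Y$ with $X(\varepsilon,Y)\in\cC(\psi)$.

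Write $K_0+\varepsilon K_Y=\begin{bmatrix}K_1&K_2\end{bmatrix}$, with $K_1$ square. Then
$$
K_1D+K_2N=\Pi(\varepsilon,Y)\diag(\varepsilon I_k,I_{m-k}).
$$
Comparing leading column coefficients shows that $K_1$ is invertible. For $K=-K_1^{-1}K_2$, the nonconstant invariant factors of $D-KN$ are those of $\psi$.
\hfill $\Box$

\begin{remark}
If $k$ divides $n$, $k(\psi)=k$ and $\psi_1=\dots=\psi_k$, then (\ref{eqcount}) requires $kn\leq mp$ even over $\CC$. So the hypothesis of Theorem \ref{threal} is sharp up to replacing $n$ by $n+r$. Taking $k=\lceil n/\tau\rceil$, we see that a generic real plant has a real $K$ with $(A+BKC)^\tau=0$ whenever $\lceil n/\tau\rceil\leq\min\big(r,\,mp/(n+r)\big)$.
\end{remark}

\section{Conclusions}
\label{secconclusions}

For generic complex plants, the invariant factors attainable by output feedback of a given order are exactly those that satisfy (\ref{eqmain}). The condition depends only on the list of Weyr numbers, and not on the eigenvalues to which they belong. It is the parameter count (\ref{eqcount}) when there are at most $\min(m,p)/2$ nontrivial invariant factors.

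Two limitations remain. First, the exceptional set of plants in Theorem \ref{mainth} may depend on $\psi$, whereas in \cite{BrBy81, Ro94} one set serves for all characteristic polynomials. Second, Problem \ref{prreal} is solved only in part. Outside the range of Theorem \ref{threal}, we do not determine when the set in Corollary \ref{correal} is dense.

\end{document}
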